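\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Ow}{O_{\mathrm{wt}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hypersurfaces without umbilical points]{A short proof that the
Ebenfelt--Son--Zaitsev hypersurfaces have no umbilical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebenfelt, Son and Zaitsev showed that the compact strictly pseudoconvex
hypersurfaces
\[
(\log|z_1|)^2+(\log|z_2|)^2=\eps^2,\qquad \eps>0,
\]
in $\bC^2$ have no umbilical points. We prove this directly from the definition
of an umbilical point, with no formula for Cartan's tensor. The proof comes down
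to the fact that the ellipse $t=s^2/2+t^2/3$ and the curve $t=-\log\cos s$ have
Taylor series that first differ in degree six.
\end{abstract}

\maketitle

\section{Introduction}

In 1974, Chern and Moser \cite[p.~247]{CM74} raised the following question:
\smallskip

{\it Can a compact strictly pseudoconvex hypersurface in $\bC^2$ be free of
umbilical points?}
\smallskip

Several natural candidates fail. Umbilical points occur on all real ellipsoids
in $\bC^2$, by a theorem of Huang and Ji \cite{HJ07}, and on the strictly
pseudoconvex boundaries of bounded complete circular domains, by a theorem of
Ebenfelt and Son \cite{ES17}. The answer is nevertheless yes. The first examples,
which are $3$-tori, were found by Ebenfelt, Son and Zaitsev \cite{ESZ18}, and a
recent preprint of Wang and Yue \cite{WY26} gives examples diffeomorphic to the
$3$-sphere. In this note we give a short and elementary proof of the main theorem
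of \cite{ESZ18}.

\begin{theorem}[Ebenfelt--Son--Zaitsev]\label{T:main}
For every $\eps>0$, the inequality
\[
(\log|z_1|)^2+(\log|z_2|)^2<\eps^2
\]
defines a bounded domain $D_\eps\subset\bC^2$ whose boundary $M_\eps$ is a
compact, real-analytic, strictly pseudoconvex hypersurface. No point of $M_\eps$
is umbilical.
\end{theorem}

As observed in \cite{ESZ18}, logarithms identify $M_\eps$ locally with the tube
over a circle. We keep this reduction. The substance of the theorem is that the
tube has no umbilical points. This fact is contained in E.~Cartan's
classification of homogeneous hypersurfaces \cite{Cartan32}. In \cite{ESZ18} it
is derived from the criterion of Ebenfelt and Zaitsev \cite{EZ19}, which
represents Cartan's sixth order tensor by a $5\times5$ determinant of iterated
derivatives of a defining function. That criterion, also used in \cite{WY26},
is proved by working out the transformation laws of the determinant and then
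evaluating it in normal form. One could use other formulas for the tensor
instead, such as Loboda's for rigid hypersurfaces \cite{Loboda97}, or those that
Foo, Merker and Ta \cite{FMT19} apply to Grauert tubes over hyperbolic surfaces.

The proof below needs neither the classification nor any such formula. Its idea
is to compare the tube with a second tube that is a sphere in disguise, namely
the one over the curve $t=-\log\cos s$. An affine map turns the circle into an
ellipse whose Taylor series agrees with that of this curve below degree six. The
coefficients of $s^6$ are $1/36$ and $1/45$, and their difference, multiplied by
$\binom62$, is the coefficient whose vanishing defines an umbilical point.

\begin{remark}
The ingredients are classical, and our contribution is only the comparison. The
tube over $t=-\log\cos s$ is one of the spherical tubes classified by Dadok and
Yang \cite{DY85}; see also \cite{Isaev11}. We verify the one identity about it
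that we need. Osculation by spheres is the basic idea of \cite{CM74}, and the
substitution \eqref{star} below is an explicit instance of the weight six step of
the normalization given there.
\end{remark}

Section \ref{S:model} recalls the definition of an umbilical point and treats one
point of the tube over an ellipse. Section \ref{S:compact} maps that point to an
arbitrary point of $M_\eps$, and Section \ref{S:concluding} contains two comments
on the argument.

\section{The tube over an ellipse}\label{S:model}

In coordinates $(z,w)$, write $w=u+iv$, give $z$ and $\bar z$ weight one, and give
$u$ weight two. We denote by $\Ow(k)$ a convergent power series in
$(z,\bar z,u)$ all of whose terms have weight at least $k$. By \cite{CM74}, at
each point $p$ of a real-analytic strictly pseudoconvex hypersurface in $\bC^2$
there are holomorphic coordinates, centered at $p$, in which the hypersurface has
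the form
\begin{equation}\label{normal}
v=|z|^2+c\,z^4\bar z^2+\bar c\,z^2\bar z^4+\Ow(7),
\end{equation}
and the condition $c=0$ does not depend on the choice of such coordinates. The
point $p$ is called \emph{umbilical} if $c=0$. (The full normal form also
restricts the terms of weight at least seven. It is constructed weight by weight
\cite[\S2]{CM74}, and is reached from \eqref{normal} without changing the displayed
terms.) This definition is all that we take from the literature.

Put $s:=z+\bar z$ and $t:=2\im w$, and consider the tube over an ellipse
\begin{equation}\label{tube}
T:=\Big\{(z,w)\in\bC^2\colon\ t=\frac{s^2}{2}+\frac{t^2}{3}\Big\}.
\end{equation}

\begin{proposition}\label{P:tube}
At the origin, $T$ can be brought to the form \eqref{normal} with $c=1/12$. In
particular, the origin is not an umbilical point of $T$.
\end{proposition}

\begin{proof}
\emph{Step 1: two Taylor series.} Near the origin, the ellipse is the graph of an
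even analytic function $t=s^2/2+O(s^4)$. Substituting twice into the right side
of its equation gives the first expansion below, and integrating
$\tan s=s+s^3/3+2s^5/15+O(s^7)$ gives the second:
\begin{align*}
t&=\frac{s^2}{2}+\frac{s^4}{12}+\frac{s^6}{36}+O(s^8),\\
-\log\cos s&=\frac{s^2}{2}+\frac{s^4}{12}+\frac{s^6}{45}+O(s^8).
\end{align*}
Hence, on $T$ near the origin,
\begin{equation}\label{gap}
\cos s-e^{-t}=e^{-t}\big(e^{t+\log\cos s}-1\big)=\frac{s^6}{180}+O(s^8).
\end{equation}

\emph{Step 2: the tube $\cos s=e^{-t}$ is spherical.} Let
\[
Z:=\frac{2\sin z}{\cos z+e^{iw}},\qquad
W:=4i\,\frac{\cos z-e^{iw}}{\cos z+e^{iw}}.
\]
The linear part of $(Z,W)$ is $(z,2w)$, so these are holomorphic coordinates
centered at the origin, and $(Z,\re W)$ are local coordinates on $T$. Since
$|\cos z|^2-|\sin z|^2=\cos(z+\bar z)$ and $|e^{iw}|^2=e^{-t}$, we have
\[
\im W-|Z|^2
=\frac{4\big(|\cos z|^2-|e^{iw}|^2-|\sin z|^2\big)}{|\cos z+e^{iw}|^2}
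=\frac{4\,(\cos s-e^{-t})}{|\cos z+e^{iw}|^2}.
\]
The denominator equals $4$ at the origin, and $s$ has the same linear part as
$Z+\bar Z$. So by \eqref{gap}, the right side equals $(Z+\bar Z)^6/180$ on $T$, up
to terms of degree at least seven in $(Z,\bar Z,\re W)$. Such terms also have
weight at least seven. Writing $(z,w)$ again for $(Z,W)$, we find that $T$ is
given by
\begin{equation}\label{sextic}
v=|z|^2+a(z+\bar z)^6+\Ow(7),\qquad a:=\frac1{180}.
\end{equation}

\emph{Step 3: removing the other monomials.} In the expansion
\[
(z+\bar z)^6=2\re z^6+12\re(z^5\bar z)+30\re(z^4\bar z^2)+20|z|^6,
\]
only the third term is allowed in \eqref{normal}. To remove the rest, set
\begin{equation}\label{star}
z^*:=z+a(6z^5-15zw^2),\qquad w^*:=w-a(2iz^6+10w^3).
\end{equation}
On $T$ we have $w=u+i|z|^2+\Ow(6)$, and therefore
\begin{align*}
\im w^*&=v-a\big(2\re z^6+30u^2|z|^2-10|z|^6\big)+\Ow(7),\\
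|z^*|^2&=|z|^2+a\big(12\re(z^5\bar z)-30u^2|z|^2+30|z|^6\big)+\Ow(7).
\end{align*}
Subtracting and using \eqref{sextic}, we get
\[
\im w^*-|z^*|^2=30a\re(z^4\bar z^2)+\Ow(7).
\]
Since $z^*=z+\Ow(5)$ and $\re w^*=u+\Ow(6)$ on $T$, the right side keeps its form
when $(z,u)$ is expressed in terms of $(z^*,\re w^*)$. This is \eqref{normal} with
$c=15a=1/12$.
\end{proof}

\section{The compact hypersurfaces. Proof of Theorem \ref{T:main}}\label{S:compact}

Let $\rho:=(\log|z_1|)^2+(\log|z_2|)^2$ on $(\bC\setminus\{0\})^2$. In the
coordinates $\log|z_j|$, $\arg z_j$, the set $\{\rho\le\eps^2\}$ is the product of
a closed disk and a $2$-torus. Thus $D_\eps$ is a bounded domain, and
$M_\eps=\{\rho=\eps^2\}$ is a compact real-analytic hypersurface on which
$d\rho\neq0$. The complex Hessian of $\rho$ is diagonal with positive entries
$1/(2|z_j|^2)$, so $M_\eps$ is strictly pseudoconvex.

Let $p=(p_1,p_2)\in M_\eps$, and put $\alpha:=\log|p_1|$, $\beta:=\log|p_2|$.
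Define
\[
\Phi(z,w):=\big(p_1e^{\alpha\eta-\beta\xi},\ p_2e^{\beta\eta+\alpha\xi}\big),
\qquad \xi:=\sqrt{8/3}\;z,\quad \eta:=\frac{4i}{3}\,w.
\]
Then $\Phi(0)=p$, and $\Phi$ is locally biholomorphic because
$\alpha^2+\beta^2=\eps^2\ne0$. The logarithms of the moduli of its components form
the vector $(1+\re\eta)(\alpha,\beta)+(\re\xi)(-\beta,\alpha)$. Hence
\[
\frac{\rho\circ\Phi}{\eps^2}=\Big(1-\frac{2t}{3}\Big)^2+\frac{2s^2}{3}
=1+\frac43\Big(\frac{s^2}{2}+\frac{t^2}{3}-t\Big).
\]
Comparing with \eqref{tube}, we see that $\Phi$ maps the germ $(T,0)$ onto
$(M_\eps,p)$. By Proposition \ref{P:tube}, $p$ is not umbilical. \qed

\section{Concluding remarks}\label{S:concluding}

The ellipse in \eqref{tube} does not have to be guessed. For each $b>0$, the curve
$t=s^2/2+bt^2$ is an affine image of the circle, with expansion
$t=s^2/2+bs^4/4+b^2s^6/4+O(s^8)$. Matching the quartic term of $-\log\cos s$
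forces $b=1/3$. With this choice no terms of weight three, four or five appear in
\eqref{sextic}, which is why a single substitution finishes the normalization.

Any ellipse in $\bR^2$ with a marked point can be mapped to any other by a real
affine map, and such a map induces a complex affine equivalence of the tubes. So
Proposition \ref{P:tube} shows that no tube over an ellipse has an umbilical
point. As the property is local, this also covers the other examples of
\cite{ESZ18}, the boundaries of Grauert tubes over flat tori and flat Klein
bottles, which are quotients of the tube over a circle.

\end{document}
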